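\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the FPTAS for Competitiveness-based Ranking Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a competitiveness-based ranking game, each player buys a score, and prizes go to
the players in order of score. Goldberg, Goldberg, Krysta and Ventre showed that, for
a constant number of players, these games have a fully polynomial-time approximation
scheme (FPTAS) for well-supported Nash equilibria. We give a one-page proof of this
theorem, with arbitrary prizes, player-specific scores and costs, and ties. Once the
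players' equilibrium payoffs are guessed, an approximate equilibrium is a path in a
graph of polynomial size. The only outside result needed is Nash's existence theorem.
The same argument also gives their other approximation scheme, for many players who
share a constant number of strategies.
\end{abstract}

\section{Introduction}

We study finite contests. Each player picks one of several {\em scores} and pays a
cost for it, whatever the outcome. The highest score takes the first prize, the next
highest takes the second, and so on, with tied players splitting their prizes evenly.
Think of firms that each choose how much to spend on a prototype, knowing that
contracts will be awarded in order of quality. Goldberg, Goldberg, Krysta and
Ventre~\cite{GGKV} call these {\em competitiveness-based ranking games}. Their main
algorithmic result \cite[Theorem~7]{GGKV} is an FPTAS for any constant number of
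players, and our purpose is to prove it more simply.

\subsection{Motivation}

General two-player games have no FPTAS for Nash equilibria unless PPAD is in
P~\cite{CDT}. It is therefore worth isolating what makes contests easier. The proof
below uses one fact: the payoff of a score depends only on the opponents' cumulative
distribution functions at that score and at the preceding one.

\subsection{Related work}

The closest work is the original proof \cite[Section~3.4.4]{GGKV}; we know of no later
one. It first reduces to games in which all players have the same scores. It then
encodes equilibrium by local constraints on a sequence of probabilities, partial sums,
payoffs and running maxima of payoffs, and solves a discretized version by dynamic
programming over overlapping windows. We keep its overall plan, which is to search a
grid in order of score and to certify success by rounding an exact equilibrium while
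controlling its partial sums. As noted in~\cite{GGKV}, the plan resembles the algorithm
of Kearns, Littman and Singh~\cite{KLS} for graphical games on trees.

Describing an equilibrium by its payoffs and cumulative distribution functions is
standard for continuous all-pay contests~\cite{BKdV,Siegel}. Guessing a few global
numbers in order to make equilibrium conditions local is also a known device. Kearns
and Mansour~\cite{KM} use it for games with a summary statistic. Recently Bichler and
Ghosh~\cite{BG} combined guessed prices with dynamic programming in a polynomial-time
approximation scheme (PTAS) for Colonel Blotto games, whose exponent depends on the
accuracy.

\subsection{Our Contribution}

We apply that device to the equilibrium payoffs. With the payoffs fixed, two actions
never have to be compared with each other, since each can be compared with a constant.
A state of the search is then just one cumulative probability per player. A coupling
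bounds the rounding error without expanding any payoff formula.
Table~\ref{tbl} lists the steps that disappear. No lemma of~\cite{GGKV} is used.

\begin{table}[ht]
\centering
\begin{tabular}{|p{0.54\textwidth}|p{0.37\textwidth}|}
\hline
Proof in~\cite{GGKV} & Proof here\\
\hline\hline
Reduction to score-symmetric games, and recovery of a solution of the original game
& Not needed\\
\hline
Running maxima, and a lemma restating the equilibrium conditions in local form
& One guessed payoff per player\\
\hline
Two passes over windows of length $5d$ in a sequence of $4dn$ variables
& Reachability in a graph\\
\hline
A lemma that rounds probabilities adaptively up or down
& Rounding down\\
\hline
Error estimates for each of $3^{d-1}$ products
& One union bound\\
\hline
Rounding of costs, and an $(n+2)\epsilon$ guarantee to be rescaled
& Not needed\\
\hline
\end{tabular}
\caption{The two proofs, for $d$ players with $n$ actions each.}\label{tbl}
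\end{table}

The proof occupies Sections~\ref{sec:pre} and~\ref{sec:fptas}.
Section~\ref{sec:types} is a by-product. It extends the FPTAS to any number of players
of constantly many types, and deduces the PTAS of \cite[Theorem~6]{GGKV}.

\section{Model, notation and an illustrative example}

\subsection{Definition and Notation}

\begin{definition}
A {\em competitiveness-based ranking game} has $d$ players and prizes
$u_1\geq\dots\geq u_d$. Each player has at most $n$ actions. An action has a score and a
cost. The actions of one player have distinct scores, and her higher scores cost more.
If $h$ opponents score above a player and $t$ opponents tie with her, she receives
\[
w(h,t)=\frac{u_{h+1}+\dots+u_{h+t+1}}{t+1}
\]
and pays the cost of her action.
\end{definition}

All data are rational. An additive error needs a scale, and we use that of
\cite[Section~3.1]{GGKV}: prizes and costs lie in $[0,1]$. Hence $w(h,t)\in[0,1]$, and
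payoffs lie in $[-1,1]$.

\subsection{Exact and approximate Nash equilibria}

A profile of independent mixed strategies is an {\em $\epsilon$-Nash equilibrium} if
every action that a player uses with positive probability has expected payoff within
$\epsilon$ of that of her best action. This is the well-supported notion used
in~\cite{GGKV}. The case $\epsilon=0$ is a {\em Nash equilibrium}, and every finite game
has one \cite[Theorem~1]{Nash}. An FPTAS finds an $\epsilon$-Nash equilibrium, for any
given rational $\epsilon\in(0,1]$, in time polynomial in the input length and
$1/\epsilon$.

\subsection{An example}

\begin{example}
Take the game of \cite[Example~1]{GGKV}, with scores relabeled. Player~1 chooses score
$2$ or $4$, and player~2 chooses score $1$ or $3$. For each of them the lower score is
free and the higher costs $\frac12$. The prizes are $1$ and $0$. In equilibrium both mix
uniformly, with payoffs $(\frac12,0)$. Listing the two players' probabilities of scoring
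at most $s$, for $s=0,\dots,4$, gives the path
\[
(0,0)\to(0,\tfrac12)\to(\tfrac12,\tfrac12)\to(\tfrac12,1)\to(1,1).
\]
Each step can be checked on its own against the payoffs $(\frac12,0)$. In the third
step, for instance, only player~2 moves. The endpoints of that step show that score $3$
wins with probability $\frac12$, so it earns her $\frac12-\frac12=0$, as required.
\end{example}

\section{Algorithms and proofs}

\subsection{Preprocessing}\label{sec:pre}

Sort the scores that occur in the game and rename them $1,\dots,m$, where $m\leq dn$.
Let $c_i(s)$ be the cost of score $s$ to player $i$, with $c_i(s)=\infty$ if she does not
have that score. Describe a mixed profile by the vectors
\[
\mathbf 0=F(0)\leq F(1)\leq\dots\leq F(m)=\mathbf 1\qquad\text{in }[0,1]^d,
\]
where $F_i(s)$ is the probability that player $i$ scores at most $s$. Inequalities
between vectors are coordinatewise.

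Let $\theta_1,\dots,\theta_d$ be independent and uniform on $(0,1]$. For $a\leq b$ in
$[0,1]^d$ define
\[
P_i(a,b)=\mathbb E\,w(h,t),\quad\text{where}\quad
h=|\{k\neq i:\theta_k>b_k\}|,\quad t=|\{k\neq i:a_k<\theta_k\leq b_k\}|.
\]
We can sample from the profile $F$ by letting each player $k$ choose the score $r$ with
$F_k(r-1)<\theta_k\leq F_k(r)$. It follows that
\begin{equation}\label{eq:pay}
\text{the expected payoff of score $s$ to player $i$ is}\quad
P_i\bigl(F(s-1),F(s)\bigr)-c_i(s).
\end{equation}

\subsection{FPTAS for a constant number of players}\label{sec:fptas}

Put $K=\lceil 4d/\epsilon\rceil$, and call a vector a {\em grid vector} if its
coordinates are integer multiples of $1/K$. For $v\in[-1,1]^d$ define a directed graph
$G_v$. Its vertices are the pairs $(s,a)$ with $s\in\{0,\dots,m\}$ and $a$ a grid vector
in $[0,1]^d$. It has an arc from $(s-1,a)$ to $(s,b)$ when $a\leq b$ and, for every
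player~$i$,
\begin{align}
P_i(a,b)-c_i(s)&\leq v_i+\epsilon/2, \label{eq:up}\\
P_i(a,b)-c_i(s)&\geq v_i-\epsilon/2\qquad\text{if }a_i<b_i. \label{eq:low}
\end{align}

\begin{algorithm}[ht]
\caption{FPTAS for $d$-player games}\label{alg}
For each grid vector $v\in[-1,1]^d$, search $G_v$ for a path from $(0,\mathbf 0)$ to
$(m,\mathbf 1)$.

For the first path $(s,F(s))_{s=0}^m$ found, let each player $i$ play each score $s$
with probability $F_i(s)-F_i(s-1)$.
\end{algorithm}

\begin{theorem}\label{thm:main}
For every constant $d$, Algorithm~\ref{alg} is an FPTAS for $\epsilon$-Nash equilibria
of $d$-player competitiveness-based ranking games.
\end{theorem}

The proof consists of two propositions and a count of operations.

\begin{proposition}[Approximation guarantee]\label{prop:sound}
Every path from $(0,\mathbf 0)$ to $(m,\mathbf 1)$ in any $G_v$ gives an $\epsilon$-Nash
equilibrium.
\end{proposition}

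\begin{proof}
Along the path, each $F_i$ rises monotonically from $0$ to $1$. By~\eqref{eq:low} it
rises only at scores of finite cost, so it defines a mixed strategy of player $i$. By
\eqref{eq:pay}--\eqref{eq:low}, each of her actions earns at most $v_i+\epsilon/2$, and
each action that she uses earns at least $v_i-\epsilon/2$.
\end{proof}

\begin{proposition}[Correctness]\label{prop:complete}
For some grid vector $v\in[-1,1]^d$, the graph $G_v$ has a path from $(0,\mathbf 0)$ to
$(m,\mathbf 1)$.
\end{proposition}

\begin{proof}
Let $F^*$ be a Nash equilibrium, with expected payoffs $v^*\in[-1,1]^d$. Obtain $F$ and
$v$ by rounding all coordinates of $F^*$ and $v^*$ down to multiples of $1/K$. Then
$\mathbf 0=F(0)\leq\dots\leq F(m)=\mathbf 1$. Fix $s$ and $i$, and write
$(a,b)=(F(s-1),F(s))$ and $(a^*,b^*)=(F^*(s-1),F^*(s))$. We check \eqref{eq:up}
and~\eqref{eq:low}.

Evaluate $P_i(a,b)$ and $P_i(a^*,b^*)$ using the same $\theta$. The counts $h$ and $t$
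agree unless some $\theta_k$ with $k\neq i$ falls in $(a_k,a^*_k]\cup(b_k,b^*_k]$. This
has probability at most $2(d-1)/K$. Since $w$ takes values in $[0,1]$,
\begin{equation}\label{eq:err}
|P_i(a,b)-P_i(a^*,b^*)|+|v_i-v_i^*|\;\leq\;\frac{2(d-1)}K+\frac1K\;\leq\;\frac\epsilon2 .
\end{equation}
As $F^*$ is an equilibrium, $P_i(a^*,b^*)-c_i(s)\leq v^*_i$, with equality if
$a^*_i<b^*_i$. Together with~\eqref{eq:err}, the inequality gives~\eqref{eq:up}. The
equality gives~\eqref{eq:low}, because $a_i<b_i$ implies $a_i^*<b_i^*$.
\end{proof}

\paragraph{Runtime.}
There are $(2K+1)^d$ graphs, each with at most $m(K+1)^{2d}$ candidate arcs. Each
opponent is below, tied or above, so $P_i(a,b)$ is a sum of $3^{d-1}$ terms. Each term is
a value of $w$ times $d-1$ multiples of $1/K$. For constant $d$, an arc is therefore
tested exactly in $O(1)$ arithmetic operations on rationals of polynomial length. After
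the initial sort, breadth-first search of all the graphs takes $O(n/\epsilon^{3d})$ such
operations. This proves Theorem~\ref{thm:main}. \qed

\paragraph{Remarks.}
We never used that costs increase with score, or that prizes decrease with rank. The
proof works unchanged if each player has her own efficiently computable prize function
with values in $[0,1]$, depending on which opponents are below, tied with and above her.

\subsection{Many players of few types}\label{sec:types}

Say that players $i$ and $k$ have the same {\em type} if $c_i(s)=c_k(s)$ for all $s$.
Here $d$ is not constant, and costs need not increase with score.

\begin{theorem}\label{thm:types}
If the players have $T$ types, an $\epsilon$-Nash equilibrium can be found in time
$(2d/\epsilon)^{O(T)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} using only vectors $v,a,b$ whose coordinates agree on players of
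the same type. Proposition~\ref{prop:sound} still applies. Every finite game has a Nash
equilibrium that is invariant under all symmetries of the game
\cite[Theorem~2]{Nash}, and exchanging two players of one type is a symmetry. So we may
choose $F^*$ in Proposition~\ref{prop:complete} so that players of one type have the same
strategy, and hence the same payoff. Rounding preserves these equalities, so a path is
found.

There are now at most $m(2K+1)^T(K+1)^{2T}$ arcs to test. To compute $P_i(a,b)$ in
polynomial time, note that the probability of the counts $(h,t)$ is the coefficient of
$y^hz^t$ in
\[
\prod_{k\neq i}\bigl(a_k+(b_k-a_k)z+(1-b_k)y\bigr).
\]
This polynomial has $O(d^2)$ coefficients, all multiples of $K^{-(d-1)}$ in $[0,1]$, and
can be multiplied out one factor at a time.
\end{proof}

\begin{corollary}[{\cite[Theorem~6]{GGKV}}]
Fix $n$ and $\epsilon>0$. If all players have the same $n$ scores, with player-specific
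costs, then an $\epsilon$-Nash equilibrium can be found in polynomial time.
\end{corollary}

\begin{proof}
Round all costs down to multiples of $\epsilon/2$. At most $(2/\epsilon+1)^n$ types
remain, so Theorem~\ref{thm:types} finds an $\epsilon/2$-Nash equilibrium of the rounded
game in polynomial time. Restoring the costs changes the difference between the payoffs
of any two actions by at most $\epsilon/2$.
\end{proof}

\section{Conclusions and further work}

The FPTAS for contests with few players amounts to guessing the payoffs and finding a
path. For two players even this is unnecessary. Add to each player's payoff the cost
paid by her opponent. Best responses do not change, and the payoffs now sum to the
constant $u_1+u_2$, so linear programming gives an exact equilibrium. This is the
classical transformation of a strategically zero-sum game~\cite{MV}. It covers
\cite[Theorem~3]{GGKV}, and also the case with ties that is left open there.

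Our argument does not decide whether there is an FPTAS when the number of types is
unbounded. Nor does it decide whether three-player games can be solved in time polynomial
in the input length and $\log(1/\epsilon)$.

\end{document}
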